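# THE JONES POLYNOMIAL AT $t=-1$: COMPARISON OF NULLITIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** A link has two nullities: the first Betti number $r$ of its double branched cover, and the order $\nu$ to which its Jones polynomial vanishes at $t=-1$. Eisermann asked whether they agree. We determine exactly how they are related: a pair $(r,\nu)$ occurs if and only if $r=\nu=0$ or $1\le r\le 2\nu$. By a counting argument resembling one of Garoufalidis and Levine, we refine the inequality to a sharp family of bounds governed by the nilpotent quotients of the group of the cover. We also disprove, for every $n\ge3$, the conjecture of du Preez, Silva, Yu and Gong that an $n$-component link with Alexander module of maximal rank has $\nu=n-1$.

## 1. Introduction

### 1.1. Definitions.

Let $L\subset S^3$ be an oriented link with $n$ components, group $G$ and Jones polynomial $V_L$. Let $\Gamma$ be the quotient of $G$ by the squares of the meridians. The words of even length in the meridians form a subgroup $\pi\subset\Gamma$, which is the fundamental group of the double branched cover $\Sigma(L)$.

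The *Seifert nullity* $r(L)$ is the first Betti number of $\Sigma(L)$. The *Jones nullity* $\nu(L)$ is the order of vanishing at $t=-1$ of $t^{(n-1)/2}V_L\in\mathbb Z[t^{\pm1}]$. Both lie between $0$ and $n-1$, see [Ei]. Both are additive under connected sum, and each is zero exactly when $\det L\neq0$.

We write $\gamma_c$ for the lower central series, with $\gamma_1\pi=\pi$. For $k\ge2$, call $L$ *$k$-free* if the rational Malcev Lie algebra of $\pi/\gamma_{2k-2}\pi$ is the free nilpotent Lie algebra of class $2k-3$ on $r(L)$ generators. Every link is $2$-free.

Let $E_j(L)\subset\mathbb Z$ be the ideal generated by the minors of size $N-j$ of an $N\times N$ presentation matrix of $H_1(\Sigma(L))$. The sign $\doteq$ means equality up to a factor $\pm t^{i/2}$.

### 1.2. Statement of the results.

Eisermann [Ei] proved that $\nu=r=n-1$ for ribbon links, and asked how far the equality extends [Ei, Questions 7.8 and 7.9]. By Mullins [Mu] and Garoufalidis [Ga1], when $r\ge1$ the derivative of $V_L$ at $-1$ is a nonzero multiple of Lescop's invariant [Le] of $\Sigma(L)$. This already shows that equality can fail: the torus link $T(4,4)$ has $(r,\nu)=(2,1)$. It also shows that $r\ge4$ forces $\nu\ge2$. We know of no earlier result relating $r$ to the higher derivatives for general links.

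**Theorem 1.** *A pair of integers $(r,\nu)$ equals $(r(L),\nu(L))$ for some link $L$ if and only if $r=\nu=0$ or $1\le r\le2\nu$.*

The inequality has two refinements.

**Theorem 2.**

- *(a) For every link, the coefficient of $(1+t)^j$ in the Taylor series of $t^{(n-1)/2}V_L$ lies in $E_{2j}(L)$.*
- *(b) If $L$ is $k$-free, then $\nu(L)\ge(1-\frac1k)\,r(L)$.*

**Corollary 1.1.** *If $L$ is $k$-free for every $k$, then $\nu(L)\ge r(L)$.*

The proof also gives the following.

**Corollary 1.2.** *If $L$ bounds a surface in $S^3$, orientable or not, with $c$ components of which none is closed, then $\nu(L)\ge c-1$.*

Du Preez, Silva, Yu and Gong [DSYG] conjectured that $\nu=n-1$ whenever the Alexander module has maximal rank. They proved this for torus links, for a family of satellites, and for links whose prime factors have at most 14 crossings. They also gave a counterexample to one of Eisermann's questions.

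**Theorem 3.** *For all $k\ge2$ and $n\ge1$ there is a $k$-free link with $n$ components which has the Alexander module of the trivial link and satisfies*
$$r=n-1,\qquad \nu=\left\lceil\left(1-\tfrac1k\right)(n-1)\right\rceil .$$

Thus Theorem 2(b) is sharp for every $k$ and $r$. Taking $k=2$ shows that the conjecture of [DSYG] fails for every $n\ge3$, by the largest amount that Theorem 1 allows.

### 1.3. Questions.

**Question 1.** Which triples $(n,r,\nu)$ occur? Section 5 does not control the number of components.

**Question 2.** Do the colourings of Section 3.2 determine the least value of $\nu$ on a concordance class?

### 1.4. Plan of the proof.

Garoufalidis and Levine [GL] compare two filtrations on homology spheres by counting incidences between bands of Seifert surfaces and surgery discs. Every band must meet a disc, and a disc accounts for at most two bands. Their key lemma removes the configurations that would spoil the estimate, and the sum of two inequalities finishes the proof.

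Our count, in an exterior algebra, resembles this scheme. Generators take the place of bands, and the monomials of an element $W$ take the place of discs.

Section 2 contains the count. In Section 3 we obtain $W$ from the Jones polynomial, identify its critical points with representations of $\Gamma$, and prove Theorem 2 and the corollaries. Theorem 3 is proved in Section 4, and Theorem 1 in Section 5.

### 1.5. Acknowledgement.

Several ideas are borrowed. Cochran and Melvin [CM1, CM2] proved bounds of the shape of Theorem 2(b) for quantum invariants of 3-manifolds. Fermionic integrals for link polynomials appear in [KS], and perturbation around the Burau representation in [Ro]. The supersphere of Section 3.2 is the one used for spanning forests in [CJSSS]. The substitution (6) is an instance of the guitar map, see [LV]. Links with trivial Alexander module and nontrivial Milnor invariants appear in [Ga2]. The tangle calculus of Section 5 is that of [EKT].

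## 2. A key Lemma

Let $\Lambda_p$ be the exterior algebra over $\mathbb Q$ on $p$ odd generators, with augmentation ideal $\mathfrak m$. Throughout, $\Omega=\Omega_0\oplus\Omega_1$ denotes a quotient $\Lambda_{2d}/\mathfrak m^c$ with $c\ge2$, split into its even and odd parts.

Let $W\in\Lambda_{2N}$ be even, with no constant term. A *critical point* of $W$ over $\Omega$ is a parity preserving algebra map $\Lambda_{2N}\to\Omega$ that kills every partial derivative of $W$. By the chain rule, this does not depend on the choice of odd generators. A critical point is *full* if it is onto.

**Lemma 2.1.** *Let $k\ge2$, and suppose that $W$ has a full critical point over $\Lambda_{2d}/\mathfrak m^{2k-2}$.*

- *(a) If $M>N-d+d/k$, then $W^M=0$.*
- *(b) Suppose also that $d=k$, that the quadratic part of $W$ has rank $2N-2k$, and that $W$ has no full critical point over $\Lambda_{2k}$. Then $W^{N-k+1}$ is a nonzero element of degree $2N$.*

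*Proof.* Let $f$ be the critical point. Choose odd lifts $u_1,\dots,u_{2d}$ of the generators of the target, and complete them to a free system of odd generators by $v_1,\dots,v_{2N-2d}$. After subtracting from each $v_i$ an odd polynomial in the $u$'s, we have $f(v_i)=0$. Then $\ker f=(v)+(u)^{2k-2}$. Write
$$W=W_0(u)+\sum_i v_iW_i(u)+(\text{terms with at least two }v\text{'s}).$$
Since $f$ is critical, the $W_i$ and the derivatives of $W_0$ lie in $(u)^{2k-2}$. They are odd, so they lie in $(u)^{2k-1}$. Hence every monomial of $W$ has one of three types:

- I: at least two $v$'s;
- II: one $v$ and at least $2k-1$ of the $u$'s;
- III: no $v$ and at least $2k$ of the $u$'s.

Consider a nonzero product of $\alpha$, $\beta$ and $\gamma$ monomials of these respective types. No generator is repeated, so
$$2\alpha+\beta\le 2N-2d,\qquad (2k-1)\beta+2k\gamma\le 2d .$$
Divide the first inequality by $2$ and the second by $2k$, and add:
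$$\alpha+\left(\tfrac32-\tfrac1{2k}\right)\beta+\gamma\le N-d+d/k. \tag{1}$$
The coefficient of $\beta$ exceeds $1$, and (a) follows.

In (b), the quadratic part $Q$ of $W$ involves only the $v$'s, and is nondegenerate in them. If $\alpha+\beta+\gamma=N-k+1$, the inequalities force $\beta=0$, $\gamma=1$ and $\alpha=N-k$, and every factor of type I must be quadratic. Thus
$$W^{N-k+1}=(N-k+1)\,Q^{N-k}W_0 .$$
It remains to see that $W_0\ne0$. Suppose that $W_0=0$, and solve the linear equations $\partial Q/\partial v_i+W_i(u)=0$ for the $v$'s. The solutions have degree $2k-1$ in the $u$'s. Every other term in a derivative of $W$ contains a $v$ and at least two further generators, so it vanishes on substitution. This gives a full critical point over $\Lambda_{2k}$, contrary to hypothesis. □

## 3. Proof of Theorem 2

### 3.1. Proof of part (a).

Write $L$ as the closure of a braid $\sigma_{i_\ell}^{\varepsilon_\ell}\cdots\sigma_{i_1}^{\varepsilon_1}$ on $m$ strands. Put
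$$B(t)=\begin{pmatrix}1-t&t\\1&0\end{pmatrix},\qquad D(t)=\operatorname{diag}(0,-t,\dots,-t).$$
Let $B_j(t)$ be the $m\times m$ matrix that equals $B(t)^{\varepsilon_j}$ in positions $i_j,i_j+1$ and the identity elsewhere.

For $0\le j\le\ell$ take a column $a^j$ and a row $b^j$, each of $m$ odd variables, and set $N=m(\ell+1)$. Let $\int$ denote the coefficient of $\prod_{i,j} a^j_ib^j_i$.

- **Step 1** We have $V_L\doteq\int e^{\mathcal S}$, where
$$\mathcal S=-\sum_{j=0}^\ell b^ja^j+b^0D(t)a^\ell+\sum_{j=1}^\ell\Big(b^jB_j(t)a^{j-1}+(1+t^{\varepsilon_j})\,b^j_{i_j}a^{j-1}_{i_j}b^j_{i_j+1}a^{j-1}_{i_j+1}\Big).\tag{2}$$

*Proof.* Index the standard basis of $(\mathbb Q(t)^2)^{\otimes m}$ by the subsets $I\subset\{1,\dots,m\}$. For $m=2$, let $R$ fix the vectors $\emptyset$ and $\{1,2\}$, and act by $B(t)$ on the span of $\{1\}$ and $\{2\}$. This is the Jones $R$-matrix, up to normalization and a diagonal change of basis, with enhancement $\operatorname{diag}(1,t)$; see [Tu]. If $T$ is the operator of the braid, then its weighted partial trace over the factors $2,\dots,m$ is a scalar $\doteq V_L$. Therefore
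$$V_L\doteq\sum_{I\not\ni1}t^{|I|}T_{II}.$$

Give an operator $T$ that preserves $|I|$ the kernel
$$K_T(b,a)=\sum_{I,J} T_{IJ}\,b_{i_1}a_{j_1}\cdots b_{i_p}a_{j_p},$$
with $I$ and $J$ listed in increasing order. Comparing monomials gives the usual rules
$$K_{T'T}(b'',a)=\int_{a',b'}K_{T'}(b'',a')\,e^{-b'a'}K_T(b',a),\qquad \int e^{-ba}K_T(b,a)=\sum_I(-1)^{|I|}T_{II}.$$
Since $\det B(t)=-t$, the kernel of $R^\varepsilon$ is
$$1+bB(t)^\varepsilon a+b_1a_1b_2a_2=\exp\big(bB(t)^\varepsilon a+(1+t^\varepsilon)b_1a_1b_2a_2\big).$$
Each other strand contributes a factor $e^{b_ia_i}$. Finally, $e^{bD(t)a}$ is the kernel of the diagonal operator with entry $(-t)^{|I|}$ if $1\notin I$, and $0$ otherwise. The two rules now give (2). □

Put $h=1+t$. Then
$$\mathcal S=Q+hP+hQ_1+h^2P_1,$$
where $Q,Q_1$ are quadratic and $P,P_1$ are quartic. The coefficients of $Q,P$ lie in $\mathbb Z$, and those of $Q_1,P_1$ lie in $\mathbb Z[[h]]$.

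- **Step 2** The coefficient of $h^j$ in $\int e^{\mathcal S}$ lies in $E_{2j}(L)$.

*Proof.* The form $Q$ pairs the $b$'s with the $a$'s through an $N\times N$ integer matrix. Eliminating $a^1,\dots,a^\ell$ and $a^0_1$ reduces it, up to sign, to the matrix $1-B_\ell(-1)\cdots B_1(-1)$ with its first row and column deleted. This is the reduced Fox colouring matrix, which presents $H_1(\Sigma(L))$.

Now $e^{\mathcal S-Q}$ is a product of factors $1+c\,\omega$, where $c\in h\mathbb Z[[h]]$ and $\omega$ is a monomial with at most two $a$'s and equally many $b$'s. So a monomial in the coefficient of $h^j$ has $p\le 2j$ variables of each kind. Its integral against $e^Q$ is, up to sign, a minor of size $N-p$. □

The ideals $E_j$ increase with $j$, so multiplication by $\pm t^i$ preserves the conclusion. This proves (a). Since $E_{2j}=0$ for $2j<r$, we obtain $r\le2\nu$.

### 3.2. Proof of part (b).

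Set $W=Q+P\in\Lambda_{2N}$. Its quadratic part has rank $2N-2r(L)$. Rescaling every variable by $h^{1/2}$ in Step 1 gives
$$V_L\doteq\sum_{M\ge0}\frac{h^{N-M}}{M!}\int W^M e^{Q_1+P_1}.\tag{3}$$
In order to apply Lemma 2.1, we need the critical points of $W$.

On $\Omega_0\oplus\Omega_1\oplus\Omega_1$ consider the symmetric $\Omega_0$-bilinear form
$$\langle(\sigma,x,y),(\sigma',x',y')\rangle=\sigma\sigma'+xy'+x'y .$$
An *isometry* is an even $3\times3$ supermatrix over $\Omega$ that preserves this form identically, that is, an element of $OSp(1|2)(\Omega)$. We only use isometries congruent to $1$ or to $\operatorname{diag}(1,-1,-1)$ modulo $\mathfrak m$.

A *colour* is a pair $z=(x,y)\in\Omega_1^2$. The vectors $\hat z=(1-xy,x,y)$ are exactly the unit vectors with $\sigma\equiv1 \bmod \mathfrak m$, so isometries act on colours. The reflection
$$S_z(\xi)=2\langle\hat z,\xi\rangle\hat z-\xi$$
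is an isometry. It satisfies $S_z^2=1$, $gS_zg^{-1}=S_{g(z)}$ and $S_z(0)=2z$. On colours it is given by
$$S_z(z')=2z-z'-2(x-x')(y-y')\,z. \tag{4}$$
Regarding $z$ as the vector $(0,x,y)$, define the infinitesimal isometry
$$X_z(\xi)=\langle\hat0,\xi\rangle z-\langle z,\xi\rangle\hat0 .$$
Then $S_0X_zS_0=-X_z$, and $S_zS_{z'}\equiv1+2X_{z-z'} \bmod \mathfrak m^2$.

A *colouring* of $L$ over $\Omega$ is a homomorphism from $\Gamma$ to the isometries which sends each meridian to a reflection. It is *full* if the coordinates of the differences of colours of meridians span $\mathfrak m/\mathfrak m^2$. Conjugation by $S_{z/2}$ changes the colour $z$ to $0$ and preserves fullness. So we may give any chosen meridian the colour $0$.

- **Step 3** The critical points of $W$ over $\Omega$ correspond bijectively to the colourings in which the first strand at level $0$ has colour $0$. Full critical points correspond to full colourings.

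*Proof.* Consider one crossing, of sign $\varepsilon$, and number its strands $1,2$. Write $a,b$ for the variables before it and $a',b'$ for those after it. Put
$$B=B(-1),\qquad p_i=(a_i,b_i),\qquad q_i=b_ia_i,\qquad q=q_1+q_2 .$$
Note that $q_ia_i=q_ib_i=0$.

Let $\tilde b=b'B^\varepsilon$ and $\tilde a=B^{-\varepsilon}a'$. As $\det B=1$, the terms of $W$ that contain $b'$ or $a$ are
$$-\tilde b\tilde a-ba+\tilde ba+\varepsilon\,\tilde b_1a_1\tilde b_2a_2 .$$
The corresponding critical equations are
$$\tilde a_1=a_1(1+\varepsilon\tilde b_2a_2),\qquad b_1=\tilde b_1(1+\varepsilon\tilde b_2a_2),$$
together with the same equations with the indices exchanged. Their unique solution is
$$a'=(1+\varepsilon q)B^\varepsilon a,\qquad b'=(1-\varepsilon q)\,bB^{-\varepsilon}.\tag{5}$$
On the other strands the variables do not change. The map (5) preserves $q$, and the maps for the two signs are mutually inverse. The derivatives in $b^0$ and $a^\ell$ give the closing conditions
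$$p_i^0=p_i^\ell\quad(i\ge2),\qquad a_1^0=0,\qquad b_1^\ell=0 .$$

For a colour $p=(a,b)$ define
$$g_p(\sigma,x,y)=\big(\sigma+2bx,\ (1-ba)x,\ (1+ba)y+2b\sigma\big).$$
This is an isometry, because $b^2=0$ and $bx+xb=0$.

**Claim 3.1.** *For $\varepsilon=1$, the map (5) satisfies*
$$g_{p_1'}(p_2')=p_1,\qquad p_1'=S_{p_1}\big(g_{p_1}(p_2)\big),\qquad g_{p_1'}g_{p_2'}=g_{p_1}g_{p_2}\ \text{ on colours}.$$

*Proof.* [of Claim 3.1] Written out, (5) says
$$p_1'=\big((1+q)(2a_1-a_2),\,-(1-q)b_2\big),\qquad p_2'=\big((1+q)a_1,\,(1-q)(b_1+2b_2)\big).$$
The definition of $g_p$ gives
$$g_{p_1}(p_2)=\big((1-q)a_2,\ (1+q)(2b_1+b_2)\big).$$
This is the first component of the map (5) with $\varepsilon=-1$, which proves the first identity.

By (4), the right side of the second identity is
$$2p_1+2(a_1-a_2)(b_1+b_2)\,p_1-g_{p_1}(p_2).$$
The middle term equals $2\,(q_2a_1-q_1a_2,\ q_2b_1+q_1b_2)$, and the sum is $p_1'$.

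Finally, $g_{p_1}g_{p_2}$ sends $x$ to $e^{-q}x$, and sends $y$ to
$$e^qy+2(b_1+b_2+qb_2)\sigma+4b_1b_2x .$$
The map (5) preserves $q$ and $b_1b_2$. It preserves the remaining coefficient too, since
$$b_1'+b_2'+qb_2'=(1-q)(b_1+b_2)+q(b_1+2b_2)=b_1+b_2+qb_2 .\qquad\square$$

At each level of the braid make the invertible substitution
$$z_i=g_{p_1}\cdots g_{p_{i-1}}(p_i),\qquad 1\le i\le m. \tag{6}$$
By the Claim, a positive crossing now acts by
$$(z_i,z_{i+1})\mapsto(S_{z_i}(z_{i+1}),\,z_i)$$
and fixes the other $z$'s. This is Artin's action on the reflections $S_{z_i}$. Colourings are therefore the sequences obeying (5) with $z^0=z^\ell$, or equivalently with $p^0=p^\ell$. If also $z_1^0=0$, then the closing conditions hold.

Conversely, assume the closing conditions. The product $g_{p_1}\cdots g_{p_m}$ is the same at every level, so $g_{p^0_1}=g_{p_1^\ell}$ on colours. Evaluating at $0$ gives $b_1^0=b_1^\ell=0$. Both maps are then the identity, so $z_i^0=z_i^\ell$ for $i\ge2$. The product $S_{z_1}\cdots S_{z_m}$ is also the same at every level, so $z_1^\ell=z_1^0=0$.

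Modulo $\mathfrak m^2$, the substitution (6) is a linear isomorphism. Hence the two notions of fullness agree. □

We can now apply Lemma 2.1 to (3).

**Proposition 3.2.** *If $L$ has a full colouring over $\Lambda_{2d}/\mathfrak m^{2k-2}$, then $\nu(L)\ge d-d/k$. If in addition $d=k=r(L)$ and $L$ has no full colouring over $\Lambda_{2k}$, then $\nu(L)=k-1$.*

*Proof.* By Step 3 and Lemma 2.1(a), every nonzero term of (3) has $N-M\ge d-d/k$. In the second case, Lemma 2.1(b) shows that the term with $M=N-k+1$ is a nonzero rational multiple of $h^{k-1}$. All the other terms are divisible by $h^k$. □

Part (b) follows from the Proposition and one more step.

- **Step 4** A $k$-free link has a full colouring over $\Omega=\Lambda_{2r}/\mathfrak m^{2k-2}$, where $r=r(L)$.

*Proof.* Fix a meridian $\mu$, so that $\Gamma=\pi\rtimes\langle\mu\rangle$. The group $\pi$ is generated by the products $\mu'\mu$ with $\mu'$ a meridian, and conjugation by $\mu$ inverts each of them. So $\mu$ acts on the Malcev Lie algebra $\mathfrak g$ of $\pi/\gamma_{2k-2}\pi$ by an involution which is $-1$ on the abelianization. Lift a basis of the abelianization to elements $Y_1,\dots,Y_r$ of the $(-1)$-eigenspace. By hypothesis, they generate $\mathfrak g$ freely as a nilpotent Lie algebra of class $2k-3$.

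Group the generators of $\Omega$ into colours $w_1,\dots,w_r$. The infinitesimal isometries with entries in $\mathfrak m$ form a Lie algebra of class at most $2k-3$. Hence $Y_j\mapsto X_{w_j}$ defines a homomorphism on $\mathfrak g$, and it intertwines the actions of $\mu$ and $S_0$. Exponentiating, we get a homomorphism $\varphi$ on $\Gamma$ with $\varphi(\mu)=S_0$.

Every meridian goes to an involution of the form $e^YS_0$. Then $S_0YS_0=-Y$, so this involution is the reflection $e^{Y/2}S_0e^{-Y/2}$. Thus $\varphi$ is a colouring.

Modulo $\mathfrak m^2$, the group $\varphi(\pi)$ is generated by the elements $1+2X_{z-z'}$, where $z,z'$ are colours of meridians. The rational span of these $X_{z-z'}$ is the image of $\mathfrak g$, which contains every $X_{w_j}$. So $\varphi$ is full. □

*Proof.* [of Corollary 1.1] Take $k>r(L)$ in Theorem 2(b). □

*Proof.* [of Corollary 1.2] Record the components of the surface that a loop crosses. This defines a homomorphism from $\Gamma$ to the free product of $c$ copies of $\mathbb Z/2$. Meridians go to conjugates of the generators, and every generator is the image of a meridian. Send the generators to $S_0,S_{w_1},\dots,S_{w_{c-1}}$. The result is a full colouring over $\Lambda_{2c-2}$. Now apply Proposition 3.2 with $k$ large. □

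## 4. Proof of Theorem 3

We first construct a link $L_k$ with $k+1$ components.

Every labelled unitrivalent tree is realized by the first nonvanishing Milnor invariants of some link [Co], [CST]. This means that the leading term of the $j$-th longitude is the sum of the Lie brackets obtained by rooting the tree at each leaf labelled $j$. Apply this to a path whose two ends are labelled $1$, with legs labelled $2,2,3,3,\dots,k,k$ attached along it in that order.

Cut the resulting link open to a tangle $T$ of $k$ arcs. Draw $T$ above a horizontal line, with the two ends of each arc adjacent on the line and with blackboard framing zero. Let $G_T$ be its group, with meridians $\mu_j$ and longitudes $\lambda_j$. By Stallings' theorem [St], the $\mu_j$ freely generate each $G_T/\gamma_cG_T$ as a nilpotent group. All the $\lambda_j$ lie in $\gamma_{2k-1}G_T$, and the leading term of $\lambda_1$ is
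$$\pm\big(\operatorname{ad}_{\mu_2}^2\cdots\operatorname{ad}_{\mu_k}^2+\operatorname{ad}_{\mu_k}^2\cdots\operatorname{ad}_{\mu_2}^2\big)(\mu_1).\tag{7}$$

Thicken the $j$-th arc to a band and prolong both of its ends below the line. Let $K_j$ be the boundary of this band. At each end, call the edge nearer to the other end of the same band the *inner* edge, and the remaining one the *outer* edge.

Add an oval $K_0$ below the line. Its upper side crosses all $2k$ ends, passing over the inner edges and under the outer edges. Its lower side crosses nothing. Put $L_k=K_0\cup\dots\cup K_k$.

Let $e_j$ and $f_j$ be the meridians of the outer and inner edges at the first end of the $j$-th band. Let $o_j$ be the meridian of $K_0$ just before that band, and $c_j$ the meridian of its arc over the inner edges. Write $x^y=y^{-1}xy$. At the second end of the band, the meridians are $e_j'=e_j^{\lambda_j}$ and $f_j'=f_j^{\lambda_j}$.

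For suitable orientations, the group $G$ of $L_k$ is obtained from $G_T$ by adjoining these generators, subject to
$$c_j=o_j^{e_j},\qquad f_j=e_j^{c_j},\qquad f_j'=(e_j')^{c_j},\qquad c_j=o_{j+1}^{e_j'},\tag{8}$$
with $j$ taken modulo $k$, and to the relation that $\mu_j$ is $e_j^{\pm1}f_j^{\mp1}$ up to inversion. In particular, $\mu_j$ is a commutator in $G$.

**Claim 4.1.** *The link $L_k$ has the Alexander module of the trivial link, is $k$-free, and has $r(L_k)=k$.*

*Proof.* [of Claim 4.1] Consider a quotient of $G$ in which the image of $G_T$ is nilpotent of class at most $2k-2$. There every $\lambda_j$ is trivial, and the $\mu_j$ generate the image of $G_T$. The last two relations in (8) then say only that the $o_j$ are all equal. So the quotient is generated by $o_1,e_1,\dots,e_k$.

Conversely, choose images of $o_1,e_1,\dots,e_k$ in any group, and define the images of $c_j,f_j,\mu_j$ by the relations. If the images of the $\mu_j$ generate a nilpotent subgroup of class at most $2k-2$, this choice extends to $G$.

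We apply these remarks twice. The image of $G_T$ in $G/G''$ is abelian, so $G/G''$ is the free metabelian group on $o_1,e_1,\dots,e_k$. This gives the assertion on the Alexander module. The image of $G_T$ in $\Gamma$ lies in $\pi$, so $\pi/\gamma_{2k-1}\pi$ is the free nilpotent group on the $k$ elements $o_1e_j$. This gives the other two assertions. □

**Claim 4.2.** *The link $L_k$ has no full colouring over $\Lambda_{2k}$.*

*Proof.* [of Claim 4.2] Suppose that $\varphi$ is one, and arrange that $o_1$ has colour $0$. Let $z_j=(x_j,y_j)$ be the colour of $e_j$.

Modulo $\mathfrak m^2$ the image of $G_T$ is abelian, so the image of $\Gamma$ is generated by $S_0$ and the $S_{z_j}$. Fullness then shows that the $x_j,y_j$ freely generate $\Lambda_{2k}$. In $\Gamma$ we have $\mu_j^{\pm1}=(o_je_j)^2$, and hence
$$\varphi(\mu_j)\equiv1\pm4X_{z_j} \bmod \mathfrak m^2 .$$

For colours $z=(x,y)$ and $w$ we have $\langle z,w\rangle z=-xy\,w$ and $\langle z,z\rangle=2xy$. Therefore
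$$[X_z,[X_z,X_w]]=X_{\langle z,w\rangle z-\langle z,z\rangle w}=X_{-3xy\,w}.$$
Substituting in (7) gives $\varphi(\lambda_1)\equiv1+X_w \bmod \mathfrak m^{2k}$, where
$$w=\pm2\cdot4^{2k-1}\,3^{k-1}\,x_2y_2\cdots x_ky_k\;z_1\ne0 .$$
The coordinates of $w$ have degree $2k-1$, and $\mathfrak m^{2k+1}=0$. So $\varphi(\lambda_1)$ acts on colours as translation by $w$.

Let $c$ be the colour of $c_1$. The second and third relations in (8) give
$$S_c(z_1-w)=S_c(z_1)-w .$$
By (4), the left side equals $S_c(z_1)+w$. Hence $w=0$, a contradiction. □

By the two Claims, Step 4 and Proposition 3.2, we have $\nu(L_k)=k-1$.

Now write $n-1=ik+j$ with $0\le j<k$. Form the connected sum, along the components $K_0$, of $i$ copies of $L_k$ and a trivial link with $j+1$ components. The link groups are amalgamated along the meridians $o_1$, so the metabelian quotient is again free. The group $\pi$ is the free product of those of the summands, so the sum is $k$-free. It has $r=n-1$ and $\nu=n-1-i$, as Theorem 3 requires. □

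## 5. Proof of Theorem 1

The conditions are necessary by Sections 1.1 and 3.1. For the converse, the main task is to realize $(1,\nu)$ for every $\nu\ge1$.

We use the Kauffman bracket with $t=A^{-4}$, loop value $\delta=-A^2-A^{-2}$, and value $1$ on the unknot. Put $t=-e^s$, so that $\delta^2=2-2\cosh s=-s^2+O(s^4)$.

A four-ended tangle $T$, possibly with closed components, has bracket $x[0]+y[\infty]$, where $[0]$ consists of two horizontal arcs. Its numerator and denominator closures have brackets
$$\langle N(T)\rangle=\delta x+y,\qquad\langle D(T)\rangle=x+\delta y .$$
Call $T$ *admissible* if $\det D(T)\ne0$, or equivalently if $x\ne0$ at $t=-1$. In that case put $\phi(T)=1+\delta y/x$. Then $\phi$ is multiplicative under horizontal sum of tangles, and
$$\delta\,\langle N(T)\rangle=x\,\big(\phi(T)-1+\delta^2\big).\tag{9}$$

Let $\Phi$ be the monoid of those series in $1+s\mathbb Q[[s]]$ that occur as $\phi(T)$ with $T$ admissible. We need three facts about it.

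(i) Single crossings give $e^{\pm s}\in\Phi$.

(ii) If $\phi\in\Phi$ has a nonzero linear term, then rotating its tangle through a right angle gives an admissible tangle. Hence
$$\phi^*=1+\frac{\delta^2}{\phi-1}\in\Phi .$$
In particular, $\phi_p=(e^{ps})^*$ lies in $\Phi$ for every integer $p\ne0$.

(iii) There are $\chi\in\Phi$ with $\log\chi=cs^2+O(s^3)$, for $c$ of either sign. The product $\phi_2\phi_{-2}$ has $c=3/4$. For a negative value, tie the two arcs of $[0]$ in parallel, with framing zero, into a figure-eight knot. The denominator closure has bracket $1$, and $x$ is the reduced Jones polynomial of the knot in the three-dimensional representation. With $\{i\}=t^{i/2}-t^{-i/2}$, this is
$$x=1+\{4\}\{2\}+\{5\}\{4\}\{2\}\{1\}=1+24s^2+O(s^3).$$
Thus $\phi=1/x$ has $c=-24$.

**Claim 5.1.** *For every $d\ge1$, the image $\Psi$ of $\log\Phi$ in $s\mathbb Q[s]/(s^{d+1})\cong\mathbb Q^d$ is all of $\mathbb Q^d$.*

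*Proof.* [of Claim 5.1] We first show that the monoid $\Psi$ is a group. Take $\phi=e^{\varepsilon s}\chi^M$, with $\varepsilon=\pm1$, $M\ge1$ and $\chi$ as in (iii). Then $(\phi-1)/s$ equals $\varepsilon+cMs$ plus multiples of monomials $M^is^j$ with $j>i$. It follows that
$$\log\phi^*=\frac{-s}{\varepsilon+cMs}+\big(\text{multiples of }M^is^j\text{ with }j\ge i+2\big).$$
So the coefficient of $s^j$ is a polynomial in $M$ with leading term $(-\varepsilon)^j(cM)^{j-1}$. We can give this term either sign, by choosing $\varepsilon$ when $j$ is odd and $c$ when $j$ is even. Letting $M$ grow, we see that every nonzero real linear form takes both signs on $\Psi$.

Hence $\Psi$ generates $\mathbb R^d$ as a convex cone. For $\psi\in\Psi$, the vector $-\psi$ is then a nonnegative real combination of elements of $\Psi$. All these vectors are rational, so it is also a nonnegative rational combination. Thus $-M\psi\in\Psi$ for some integer $M\ge1$, and adding $(M-1)\psi$ gives $-\psi\in\Psi$.

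Suppose that $\Psi$ is a proper subgroup. Then for some prime $l$ there is a nonzero homomorphism $\mathbb Q^d/\Psi\to\mathbb Q_l/\mathbb Z_l$. Since $\operatorname{Hom}(\mathbb Q,\mathbb Q_l/\mathbb Z_l)=\mathbb Q_l$, some nonzero linear form with coefficients in $\mathbb Q_l$ maps $\Psi$ into $\mathbb Z_l$.

But the coefficient of $s^j$ in $\log\phi_p$ is a Laurent polynomial in $p$ with lowest term $-p^{-j}/j$. The value of our form on $\log\phi_p$ is therefore a Laurent polynomial with a pole at $p=0$. It is $l$-adically unbounded as $p$ runs through the powers of $l$, a contradiction. □

Given $\nu\ge1$, the Claim provides an admissible tangle $T$ with
$$\log\phi(T)\equiv\log(1-\delta^2)+s^{\nu+1}\mod s^{\nu+2}.$$
By (9), the link $N(T)$ has Jones nullity exactly $\nu$. In particular its Seifert nullity is positive. The double branched covers of $N(T)$ and $D(T)$ are Dehn fillings of the same manifold with torus boundary, so their first Betti numbers differ by at most one. The second cover is a rational homology sphere. Hence $N(T)$ realizes $(1,\nu)$.

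The remaining pairs come from connected sums. The unknot realizes $(0,0)$, and the link $L_2$ of Section 4 realizes $(2,1)$. Let $1\le r\le2\nu$.

- If $r=2i+1$, add $i$ copies of $(2,1)$ to $(1,\nu-i)$.
- If $r=2\nu$, take $\nu$ copies of $(2,1)$.
- If $r$ is even and $r<2\nu$, add $(1,1)$ to the pair $(r-1,\nu-1)$ from the first case.

This proves Theorem 1. □
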